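\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\End}{\mathcal{E}nd\,}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On the Minimal Dimension of Secondary Linearized\\ Fuchs--Garnier Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joshi, Kitaev, and Treharne found $3\times3$ Fuchs--Garnier pairs for the Painlev\'e equations whose defining equations are linear in the spectral parameter. We bring every irreducible pair, with arbitrary singularities, to this form and determine the least possible matrix dimension. If $n$ and $m$ are the ranks of the defining equation and of its Laplace transform, this dimension is $\max(n,m)$ or $\max(n,m+1)$. The first value holds generically for every formal type, but not always. We also find the minimum over all pairs obtainable from the given one by Laplace transforms, scalar twists, and M\"obius transformations. It is $2$ for the standard pairs of $P_2$--$P_5$, $3$ for $P_1$ and $P_6$, $g+2$ for the Garnier system in $g$ variables, and $2g+1$ for the $g$-th member of the $P_1$ hierarchy.
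\end{abstract}

\section{Introduction}\label{sec:intro}

Each of the Painlev\'e equations $P_1,\dots,P_6$ is the compatibility condition of a linear system
\begin{equation}\label{pair}
\frac{dY}{dx}=A(x,t)Y,\qquad \frac{dY}{dt}=U(x,t)Y,
\end{equation}
where $A$ and $U$ are rational in the spectral parameter $x$. Such a system is called a Fuchs--Garnier pair, and its first member is the defining equation. The standard pairs in $2\times2$ matrices are due to M.~Jimbo and T.~Miwa \cite{JM}.

N.~Joshi, A.~V.~Kitaev, and P.~A.~Treharne \cite{JKT1} gave the name \emph{secondary linearization} to a pair whose defining equation has the form
\begin{equation}\label{lin}
(xB_1+B_2)\frac{d\Phi}{dx}=(xB_3+B_4)\Phi,
\end{equation}
with $N\times N$ matrices $B_i$ independent of $x$. The Laplace transform preserves both this form and the dimension $N$. From similarity reductions of the three-wave resonant system they obtained such pairs with $N=3$ for $P_3$--$P_6$, the last being the pair of J.~Harnad \cite{H}. In \cite{JKT2} they added $P_1$ and $P_2$, again with $N=3$. The corresponding moduli spaces were recently studied by M.~Eper and S.~Szab\'o \cite{ES}. It is announced in \cite{JKT1}, without proof, that all higher-order Painlev\'e equations have secondary linearizations in larger matrices.

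Some equation \eqref{lin} can always be reached by taking enough products $x^jY_i$ as unknowns, so the real problem is the dimension. Economical linear forms were constructed by Harnad \cite{H}, H.~Kawakami \cite{K}, D.~Yamakawa \cite{Y}, and P.~Boalch \cite{B}. They start from a given matrix $A$ and restrict its pole at infinity. To minimize over all gauges is a problem of Riemann--Hilbert type. The related problem of minimal Poincar\'e ranks was solved for irreducible monodromy by A.~A.~Bolibruch, S.~Malek, and C.~Mitschi \cite{BMM}, provided that one singular point is unramified. Without this condition it can be unsolvable \cite{PS}. In our problem two vector bundles have to be controlled at once, and we put no condition on the singularities.

Section~\ref{sec:lower} fixes the notation and gives a lower bound. Sections~\ref{sec:all} and~\ref{sec:gen} construct linearizations of arbitrary and of generic systems. In Section~\ref{sec:class} we allow the Laplace transform to change the system, and Section~\ref{sec:P} returns to the Painlev\'e equations. A local estimate is proved in Appendix~\ref{app}.

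Let the defining equation be irreducible of rank $n$, and let $m$ be the rank of its Laplace transform, given by \eqref{m} below. We prove the following.
\begin{enumerate}
\item The least dimension of an equivalent equation \eqref{lin} satisfies
\[\max(n,m)\le N\le\max(n,m+1),\]
see Theorem~\ref{th:all}.
\item The upper bound cannot be lowered: a pair with $n=m=3$ can require $N=4$, see Subsection~\ref{sub:ex}.
\item For every formal type, ramified or resonant, $N=\max(n,m)$ on a dense open set of irreducible systems, see Theorem~\ref{th:gen}.
\item Over all systems reachable by Laplace transforms, twists, and M\"obius transformations, the minimum of $\max(n,m)$ is an explicit number $\mu$. It is computed from a reduced member of the class, say of rank $n_0$. The minimum of $N$ equals $\mu$ always if $\mu>n_0$, and generically if $\mu=n_0$, see Theorem~\ref{th:class}.
\item In particular, the dimension $3$ of \cite{JKT1,JKT2} drops to $2$ for $P_2$--$P_5$ and is optimal for $P_1$ and $P_6$. We compute the optimum for the Garnier systems and all their rank two degenerations, see Section~\ref{sec:P}.
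\end{enumerate}
As in \cite{JKT1}, only the defining equation is required to be linear. Optimality in items 4 and 5 refers to the transformations listed there. We do not prove that they produce every pair for a given nonlinear equation.

\section{The Laplace Transform and a Lower Bound}\label{sec:lower}

\subsection{Notation}

Until Section~\ref{sec:P} we work with the defining equation alone. We identify it with the space $V$ of rows $s\in\C(x)^n$ with the operator $\partial s=s'+sA$, so that $(sY)'=(\partial s)Y$. Gauge equivalent systems give isomorphic $V$. The system is \emph{irreducible} if $V$ has no proper nonzero $\partial$-stable subspace.

For $a\in\PP$ put $z=x-a$, or $z=1/x$ if $a=\infty$, and $V_a=\C((z))\otimes V$. The isomorphism classes of the $V_a$ constitute the \emph{formal type}. A formal module has as many exponential factors as its rank. They are polynomials without constant term in a root of $1/z$. We write $\deg$ for the degree in $1/z$, with $\deg0=0$. For formal modules $X,Z$ with exponential factors $p_i,q_j$ put, following \cite{A},
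\begin{equation}\label{delta}
\delta(X,Z)=\sum_{i,j}\big(1+\deg(p_i-q_j)\big)-\dim\Hom(X,Z),
\end{equation}
where $\Hom$ denotes horizontal maps. This number is nonnegative and symmetric. It is at least the sum of the $\delta(X',Z)$ over the composition factors $X'$ of $X$.

Let $W=\C\langle x,\partial\rangle$ be the Weyl algebra. An irreducible $V$ has a smallest nonzero $W$-submodule $M$, its minimal extension. The Laplace transform of $V$ is $\hat V=\C(\partial)\otimes_{\C[\partial]}M$. It is again irreducible, unless $V$ is an \emph{exponential} $Y'=bY$. By \cite[Proposition V.1.5]{M} its rank is
\begin{equation}\label{m}
m=\sum_{a\in\C}\delta(\mathbf 1,V_a)+\sum_{j=1}^n\max(\deg q_j-1,0),
\end{equation}
where $\mathbf 1$ is the trivial module of rank one and the $q_j$ are the exponential factors at infinity.

\subsection{The Lower Bound}

To equation \eqref{lin} we attach $L=(xB_1+B_2)\partial-(xB_3+B_4)$ and $P=W^N/W^NL$. As in \cite{JKT1,JKT2}, the determinant of $xB_1+B_2$ may vanish identically. We only require the equation to be determined, that is, $\C(x)\otimes P$ to be finite dimensional. It is \emph{equivalent} to $V$ if $\C(x)\otimes P\cong V$. Let $N(V)$ be the least dimension of an equation \eqref{lin} equivalent to $V$.

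\begin{proposition}\label{pr:lower}
If an irreducible $V$ is a subquotient of $\C(x)\otimes P$, then $N\ge\max(n,m)$. If $\det(xB_1+B_2)\equiv0$, then also $N>n$.
\end{proposition}

\begin{proof}
Since the equation is determined, $L$ is invertible over the skew field of fractions of $W$. So right multiplication by $L$ is injective on rows over $\C(x)\langle\partial\rangle$. The rows of order $\le j$ form a space of dimension $N(j+1)$ over $\C(x)$. It contains the $Nj$-dimensional image of the rows of order $<j$. Hence $\dim\C(x)\otimes P\le N$. If the determinant vanishes, a row operation gives $L$ a row of order zero, and the same count gives $N-1$.

The operator $L$ has the same form with $x$ and $\partial$ exchanged, so $\dim\C(\partial)\otimes P\le N$. Some subquotient of $P$ is a nonzero $W$-submodule of $V$ and therefore contains $M$. Thus $m\le N$.
\end{proof}

\section{Secondary Linearization of an Arbitrary Irreducible System}\label{sec:all}

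\subsection{From Vector Bundles to Linear Equations}

A vector bundle on $\PP$ with generic fibre $V$ is a choice of a $\C[[z]]$-lattice in each $V_a$, standard for almost all $a$. We write $E(k)$ for $E(k\infty)$. Call two such bundles $E_0\subset E_1$ an \emph{admissible pair} if $\partial E_0\subset E_1$ at every point, including infinity. Then $E_0(k)\subset E_1(k)$ is admissible too. This is a variant of Deligne's good lattices \cite{De,BE}. Compare also the description of equations by sheaves on noncommutative surfaces in \cite{R}.

\begin{lemma}\label{le:pencil}
If an admissible pair has $H^0(E_0)=H^1(E_0)=0$, then
\[N(V)\le n+h^0(E_1(-1)).\]
\end{lemma}

\begin{proof}
We have $E_0(1)\cong\cO^n$, and hence $E_1(1)\cong\bigoplus\cO(k_i)$ with $k_i\ge0$. Let $e$ be the column formed by a basis of $H^0(E_0(1))$. Choose a basis $f_i$ of $V$ such that the $x^jf_i$ with $0\le j\le k_i$ span $H^0(E_1(1))$. Let $g$ be the column of the elements $g_{ij}=x^jf_i$ with $0\le j<\max(k_i,1)$. Its length is
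\[N=\sum\max(k_i,1)=n+h^0(E_1(-1)).\]
The entries of $e$ and $\partial e$ lie in $H^0(E_1(1))$. So $e=(xD_1+D_2)g$ and $\partial e=(xC_1+C_2)g$ with constant matrices. This gives $N$ relations of the form \eqref{lin}:
\[
g_{i,j+1}=xg_{ij},\qquad (xD_1+D_2)\,\partial g=(xC_1+C_2-D_1)\,g .
\]
The module which they define over $\C(x)\langle\partial\rangle$ maps onto $V$. The first relations express $g$ through $f$, and hence through $e$. The others make the span of $e$ stable under $\partial$. So this module has dimension at most $n$ and is isomorphic to $V$.
\end{proof}

\subsection{Adapted Lattices}

Fix $a$. Let $\vartheta$ be the action of $z\,d/dz$ on $Z=V_a$, and let $Z=\bigoplus Z_\sigma$ be the decomposition by the degree $\sigma$ of the exponential factors. We use the Levelt--Turrittin normal form \cite[Chapter III]{M}. The part $Z_0$ has a basis in which $\vartheta$ has a constant matrix $C_0$, whose eigenvalues have real parts in $[0,1)$. For $\sigma>0$ and a suitable $r$, the module $\C((z^{1/r}))\otimes Z_\sigma$ has a basis in which the matrix of $\vartheta$ is block diagonal, with one block $zq'I+C_q$ for each exponential factor $q$. Here $C_q$ is constant and its eigenvalues have real parts in $[0,1/r)$.

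Let $\nu(s)$ be the least order in $z$ of the coordinates of $s$ in these bases. The lattices spanned by them are unique, so $\nu$ is Galois invariant. For $\sigma>0$ the operator $\vartheta$ is bijective on $Z_\sigma$ and lowers $\nu$ by exactly $\sigma$. We call a lattice \emph{adapted} if it is a direct sum of $\Lambda_\sigma\subset Z_\sigma$ with
\[\{\nu>\gamma_\sigma\}\subset\Lambda_\sigma\subset\{\nu\ge\gamma_\sigma\}\]
for some numbers $\gamma_\sigma$. Any $\C$-subspace between these two bounds is a lattice.

\begin{lemma}\label{le:pair}
For every integer $d$ there is an admissible pair with adapted lattices such that $\deg E_0=d$ and $\deg E_1=d+m$. Both bundles are standard at the finite points where $A$ is regular.
\end{lemma}

\begin{proof}
Suppose that $\partial$ is bijective on $Z_\sigma$ and lowers $\nu$ by exactly $\lambda>0$, where $r\lambda\in\mathbb Z$. If $\Lambda$ is adapted, then $\partial\Lambda$ is adapted and contains $\Lambda$. The quotients $\partial^{j+1}\Lambda/\partial^j\Lambda$ are isomorphic, and $\Lambda$ has the same codimension in $\partial^r\Lambda$ as in $z^{-r\lambda}\Lambda$. Hence
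\begin{equation}\label{index}
\dim\partial\Lambda/\Lambda=\lambda\rk Z_\sigma .
\end{equation}

At a finite point $\partial=z^{-1}\vartheta$. Take $\Lambda=\{\nu\ge0\}$ for $E_0$ and $\Lambda+\partial\Lambda$ for $E_1$. Both are adapted. The quotient has dimension $\rk C_0$ on $Z_0$ and $(\sigma+1)\rk Z_\sigma$ on the other parts. The total is $\delta(\mathbf 1,V_a)$.

At infinity $\partial=-z\vartheta$. It raises $\nu$ if $\sigma<1$, preserves it if $\sigma=1$, and lowers it by $\sigma-1$ if $\sigma>1$. Refine the filtration of each $Z_\sigma$ by $\nu$ to a chain with one-dimensional steps, using $\partial$-invariant flags when $\sigma=1$. For $E_0$ take any member $\Lambda_\sigma$ of each chain, and for $E_1$ take $\Lambda_\sigma+\partial\Lambda_\sigma$. By \eqref{index} the quotient has dimension $\max(\sigma-1,0)\rk Z_\sigma$. Now \eqref{m} gives $\deg E_1-\deg E_0=m$. By moving along a chain we give $\deg E_0$ any value.
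\end{proof}

\subsection{One Apparent Singularity Suffices}

\begin{theorem}\label{th:all}
Every irreducible system satisfies
\[\max(n,m)\le N(V)\le\max(n,m+1).\]
In particular, $N(V)=n$ whenever $n>m$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{pr:lower}. Take a pair from Lemma~\ref{le:pair} and replace it by $E_0(k)\subset E_1(k)$ with $k$ large. Then $H^1(E_0)=H^1(E_1(-1))=0$ and $h=h^0(E_0)\ge1$. Thus $h^0(E_1(-1))=h+m-n$.

Let $Y\ne0$ be a solution in a disc where $A$ is regular. The map $s\mapsto sY$ is injective on $V$, since its kernel is a proper $\partial$-stable subspace. Choose a point $a$ of the disc at which the Wronskians of the images of $H^0(E_0)$ and of $H^0(E_1(-1))$ do not vanish. Define subsheaves
\[
E_0'=\{s\in E_0:\operatorname{ord}_a(sY)\ge h\},\qquad
E_1'=\{s\in E_1:\operatorname{ord}_a(sY)\ge h-1\}.
\]
They form an admissible pair. Since $Y(a)\ne0$, the quotient $E_0/E_0'$ has length $h$, so $\chi(E_0')=0$. By the choice of $a$,
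\[h^0(E_0')=0,\qquad h^0(E_1'(-1))=\max(m-n+1,0).\]
Lemma~\ref{le:pencil} finishes the proof.
\end{proof}

\subsection{A System Attaining the Upper Bound}\label{sub:ex}

\begin{proposition}\label{pr:ex}
Let $V$ be obtained from the equation $w^2u_{www}=u_{ww}+u$ by the substitution $w=x^2$. Then $V$ is irreducible, $n=m=3$, and $N(V)=4$.
\end{proposition}

\begin{proof}
The equation in $w$ is singular only at $0$ and $\infty$. At $0$ it has two independent formal power series solutions and one exponential factor of degree $1$. At $\infty$ all factors have degree $1/3$. Hence $V_0=T\oplus X$, where $T$ is trivial of rank two, and $X$ has rank one and a factor of degree $2$. The factors of $V_\infty$ have degree $2/3$. So $V_\infty$ and $V$ are irreducible, and $m=3$.

The reflection $x\mapsto-x$ lifts to an involution $\iota$ of $V$ with $\iota\partial=-\partial\iota$. It fixes the horizontal sections of $T$ and a generator $\xi$ of $X$.

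Suppose that $N(V)=3$. By Proposition~\ref{pr:lower}, $\det(xB_1+B_2)\not\equiv0$, so the generators of $P$ form a basis $f$ of $V$. Let $E_1$ and $E_0(1)$ be the trivial bundles with the bases $f$ and $(xB_1+B_2)f$. Equation \eqref{lin} shows that $E_0\subset E_1$ is admissible, and $E_1/E_0$ has length $3$. We show that both bundles are $\iota$-invariant.

Let $\Lambda\subset\Lambda'$ be their lattices at $0$. On $X$ the operator $\partial$ lowers the order by $3$. So the intersections of $\Lambda,\Lambda'$ with $X$ differ by length at least $3$, and so do their projections to $X$. It follows that $E_0=E_1$ away from $0$. It also follows that $\Lambda$ and $\Lambda'$ have the same projection to $T$ and the same intersection with $T$. These two lattices of $T$ are therefore $\partial$-stable. A trivial module at a finite point has only one $\partial$-stable lattice, the span of its horizontal sections. Calling it $T^\circ$, we get
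\[
\Lambda=T^\circ\oplus x^b\C[[x]]\xi,\qquad \Lambda'=T^\circ\oplus x^{b-3}\C[[x]]\xi
\]
for some $b$. The same uniqueness determines the lattices at the other finite points.

At infinity $\partial$ raises $\nu$ by $1/3$. If $s$ has the least valuation in a $\partial$-stable lattice, this lattice has the basis $s,\partial s,\partial^2s$ and equals $\{\nu\ge\nu(s)\}$. So the $\partial$-stable lattices form a chain, and the involution $\iota$ fixes each of them. This proves the invariance.

One of $b$ and $b-3$ is even. Hence $\iota$ acts as the identity on the fibre at $0$ of one of the trivial bundles $E_0(1)$, $E_1$. Then it acts as the identity on its global sections, and so on its fibre at infinity. But there $\iota$ anticommutes with the nonzero operator induced by $\partial$. This contradiction and Theorem~\ref{th:all} give $N(V)=4$.
\end{proof}

\begin{remark}
The proof uses only the formal structure of the equation in $w$. The Laplace transform of the standard pair for $P_3$ of type $D_8$ has this structure. So the substitution $w=x^2$ gives a Fuchs--Garnier pair with $N=\max(n,m)+1$ for all solutions and all $t$.
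\end{remark}

\section{Secondary Linearization of Generic Systems}\label{sec:gen}

Fix a formal type. By a \emph{family} we mean a holomorphic family of systems of this type, together with formal isomorphisms to fixed models at the singular points which depend holomorphically on the parameters. A set of systems is \emph{open} if its preimage in the base of every family is open. This is the topology of the space of accessory parameters.

\subsection{Two Local Properties}

\begin{lemma}\label{le:loc}
Let $Z$ be a formal module.
\begin{enumerate}
\item[(a)] Let $\psi$ be a $\C((z))$-linear endomorphism of $Z$ such that $z^{-1}[\vartheta,\psi]$ preserves an adapted lattice. Then the characteristic polynomial of $\psi$ has coefficients in $\C[[z]]$.
\item[(b)] Fix a basis of $Z$ and an integer $c$. Any perturbation of the connection matrix of sufficiently high order is removed by a gauge transformation $I+O(z^c)$, which depends holomorphically on parameters.
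\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $\psi$ into blocks indexed by pairs of exponential factors. On an off-diagonal block the map $\psi\mapsto[\vartheta,\psi]$ is bijective and strictly lowers the order. On a diagonal block it acts on the coefficient of $z^\gamma$ by $\gamma+\operatorname{ad}C_q$. By our normalization this operator is invertible for all $\gamma\ne0$ which occur.

(a) Let $\nu'=\nu-\gamma_\sigma$ on $Z_\sigma$, extended to $Z$ as the minimum over the components. The lattice lies between $\{\nu'>0\}$ and $\{\nu'\ge0\}$. Any nonzero vector can be brought to $0<\nu'\le1$ by a power of $z$. So an endomorphism preserving the lattice lowers $\nu'$ by at most $1$, and $[\vartheta,\psi]$ does not lower $\nu'$. By Galois invariance this remains true over $\C((z^{1/r}))$. The description of the blocks now shows that $\psi$ does not lower $\nu'$ either. Hence $\psi$ preserves a lattice.

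(b) This is classical. If the perturbation $\phi$ of $\vartheta$ raises $\nu$ by at least $\gamma>0$, then $[\vartheta,\psi]=\phi$ has a unique solution with the same property. The gauge transformation $1+\psi$ replaces $\phi$ by $\psi\phi(1+\psi)^{-1}$, which raises $\nu$ by at least $2\gamma$. It remains to iterate.
\end{proof}

\subsection{Variation of the Accessory Parameters}

\begin{theorem}\label{th:gen}
Among the irreducible systems of any given formal type, those with $N(V)=\max(n,m)$ contain a dense open subset. In particular, this equality holds for every rigid irreducible system.
\end{theorem}

\begin{proof}
Call a system \emph{good} if it has an admissible pair with $\deg E_1-\deg E_0=m$ and
\begin{equation}\label{good}
h^0(E_0)=h^1(E_0)=0,\qquad h^0(E_1(-1))\,h^1(E_1(-1))=0 .
\end{equation}
Since $\chi(E_1(-1))=m-n$, a good system has $N=\max(n,m)$ by Lemma~\ref{le:pencil}. Lattices can be transported along any family, so the good systems form an open set by semicontinuity. We must show that every irreducible $V$ is a limit of good irreducible systems.

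\emph{Step 1: a smooth family through $V$.}
Take the pair of Lemma~\ref{le:pair} with $d=-n$, and put $E=E_0$. Let $S$ consist of infinity and the poles of $A$. For $a\in S$ let $\Lambda_a\subset\Lambda_a'$ be the two lattices, and let $\Omega_a$ be the connection form in a basis of $\Lambda_a$. Choose $c\ge1$ such that $z^c\Omega_a$ is regular and $z^c\Lambda_a'\subset\Lambda_a$. Let $l$ be large.

Let $E_\tau$ be the universal deformation of $E$ as a bundle framed along the divisor $lS$. Its base is a ball with tangent spaces $H^1(\End E_\tau(-lS))$. The framing and the $\Lambda_a'$ define bundles $E_{1,\tau}\supset E_\tau$. Consider the local connections on $E_\tau$ which are regular outside $S$ and have the form $\Omega_a+O(z^{l-c})\,dz$ in the framing. They form a torsor under
\[\mathcal G_\tau=\End E_\tau\otimes\Omega^1((c-l)S),\]
with a class $\alpha(\tau)\in H^1(\mathcal G_\tau)$. As $l$ is large, $H^0(\mathcal G_\tau)=0$. So $\alpha$ is a holomorphic section of a vector bundle, and at each zero of $\alpha$ there is a unique global connection $\nabla$ of the prescribed form. By Lemma~\ref{le:loc}(b) it defines a system $V_\tau$ of the formal type of $V$. The formal isomorphisms preserve both lattices, so $E_\tau\subset E_{1,\tau}$ is admissible with adapted lattices.

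At a zero, the derivative of $\alpha$ is, up to sign,
\begin{equation}\label{dalpha}
H^1(\nabla):H^1(\End E_\tau(-lS))\to H^1(\mathcal G_\tau).
\end{equation}
By Serre duality its transpose is, up to sign,
\begin{equation}\label{transp}
\nabla:H^0(\End E_\tau((l-c)S))\to H^0(\End E_\tau\otimes\Omega^1(lS)).
\end{equation}
At $\tau=0$ the kernel of \eqref{transp} consists of the scalars, by irreducibility. The pairing of $\alpha(\tau)$ with the identity is $\pm(\deg E_\tau+\sum_a\operatorname{res}\operatorname{tr}\Omega_a)$. This number is constant, and hence zero. Thus $\alpha$ is a section of a subbundle of corank one, and as such it is transversal to zero at $\tau=0$. Near $0$ its zero set $\mathcal Z$ is therefore a connected manifold, whose tangent spaces are the kernels of \eqref{dalpha}.

The irreducible $V_\tau$ are dense in $\mathcal Z$. Indeed, by properness of the relative Quot space, the $\tau$ for which $E_\tau$ has an invariant subsheaf of a given degree and a given rank between $1$ and $n-1$ form a closed analytic set. There are countably many such sets, and none of them contains $0$.

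\emph{Step 2: the general member is good.}
Let $F_\tau$ be $E_\tau$ or $E_{1,\tau}(-1)$. Outside a proper analytic subset of $\mathcal Z$, the number $h^0(F_\tau)$ is constant for both choices. Take such a $\tau$ with $V_\tau$ irreducible. Suppose that $h^0(F_\tau)$ and $h^1(F_\tau)$ are both positive. Choose nonzero $s\in H^0(F_\tau)$ and $s^*\in H^0(F_\tau^\vee\otimes\Omega^1)$, and put
\[\phi=s\otimes s^*\in H^0(\End F_\tau\otimes\Omega^1)\subset H^0(\End E_\tau\otimes\Omega^1(lS)).\]
The section $s$ extends along $\mathcal Z$. So $\xi s=0$ in $H^1(F_\tau)$ for every tangent vector $\xi$ to $\mathcal Z$ at $\tau$. Hence $\phi$ annihilates the kernel of \eqref{dalpha} and lies in the image of \eqref{transp}. That is, $\phi=\nabla\psi$ for a rational endomorphism $\psi$ which is regular outside $S$.

By Lemma~\ref{le:loc}(a), the characteristic polynomial of $\psi$ has no poles on $\PP$, so its coefficients are constant. After subtracting an eigenvalue we may assume that $\psi$ is not invertible. It is nonzero, because $[\partial,\psi]$ has rank one. By irreducibility $\ker\psi$ is not $\partial$-stable, so some $v\in\ker\psi$ has $[\partial,\psi]v=-\psi\partial v\ne0$. The one-dimensional image of $[\partial,\psi]$ therefore lies in the image of $\psi$. Then $\partial\psi=\psi\partial+[\partial,\psi]$ shows that the image of $\psi$ is $\partial$-stable, a contradiction.

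Since $\chi(E_\tau)=0$, we obtain \eqref{good}. Such $\tau$ are dense in $\mathcal Z$. If $V$ is rigid, that is, determined by its formal type, then $V_\tau\cong V$.
\end{proof}

\begin{remark}
The argument with the kernel and the image is the usual proof of the Laffey--Guralnick lemma on commutators of rank one \cite{G}. A similar maximal rank property of quiver representations was proved by M.~Wiedemann \cite{W}.
\end{remark}

\section{The Minimal Dimension under Laplace Transforms}\label{sec:class}

\subsection{Reduced Systems}

The \emph{class} of an irreducible $V$ consists of all systems obtained from it by repeated M\"obius transformations of $x$, twists $A\mapsto A+f(x)I$ with $f$ rational, and Laplace transforms. The last operation is not applied to exponentials. A class with a member of rank one contains $Y'=0$, for which $N=1$. So we assume $n\ge2$.

Let $q_j$ be the exponential factors of $V_a$. Define
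\begin{equation}\label{c}
c_a=\min_\ell\delta(\ell,V_a),\qquad c_a^*=\min_p\sum_j\max(\deg(q_j-p)-1,0),
\end{equation}
where $\ell$ runs over the formal modules of rank one and $p$ over $z^{-1}\C[z^{-1}]$. Both numbers vanish at nonsingular points. Put
\begin{equation}\label{mu}
\Sigma=\sum_{a\in\PP}c_a,\qquad \mu=\min_{a\in\PP}\,(\Sigma-c_a+c_a^*).
\end{equation}
A twist can be prescribed arbitrarily at the finite points, and also at infinity apart from its residue. So by \eqref{m}, $\mu$ is the least value of $m$ obtainable by one M\"obius transformation and one twist.

We call $V$ \emph{reduced} if $\Sigma\ge2n$ and $\mu\ge n$. If $V$ is not reduced, a step of the Katz--Deligne--Arinkin algorithm lowers its rank. For $\mu<n$ this is clear. For $\Sigma<2n$ it is Case I of \cite[Section 4]{A}: by irreducibility the residues of the minimizing modules $\ell$ do not sum to an integer, and then a middle convolution of a twist of $V$ has rank $\Sigma-n$. Thus finitely many explicit steps lead to a reduced system or to rank one.

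\begin{theorem}\label{th:class}
Let $V$ be a reduced irreducible system of rank $n\ge2$.
\begin{enumerate}
\item[(i)] Every $V'$ in the class of $V$ satisfies $\max(n',m')\ge\mu$. Hence no equation \eqref{lin} with $N<\mu$ has a member of the class as a subquotient.
\item[(ii)] If $\mu>n$, the class contains a system with $N=\mu$. If $\mu=n$, it contains a system with $N\le\mu+1$, and one with $N=\mu$ for $V$ in a dense open set of the irreducible systems of its formal type.
\end{enumerate}
\end{theorem}

Part (ii) follows from the previous sections. A M\"obius transformation and a twist, depending only on the formal type, give $m=\mu$. If $\mu>n$, apply Theorem~\ref{th:all} to the Laplace transform, whose two ranks are $\mu$ and $n$. If $\mu=n$, apply Theorems~\ref{th:all} and~\ref{th:gen}. To prove (i) we express $n'$ and $m'$ through a pairing which all the transformations preserve.

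\subsection{An Invariant Pairing}

Let $V'=\Theta V$, where $\Theta$ is a composition of our transformations. Let $\Bbbk\subset\C$ be a countable algebraically closed field over which $V$ and all steps of $\Theta$ are defined. Choose $b'\notin\Bbbk$, let $\Bbbk'$ be the algebraic closure of $\Bbbk(b')$, and choose $b\notin\Bbbk'$.

We add to the irreducible systems the delta modules $[a]=W/W(x-a)$ with $a\notin\Bbbk$, and give them rank $0$. Twists over $\Bbbk$ fix them, and M\"obius transformations over $\Bbbk$ permute them. The Laplace transform exchanges them with the exponentials $e^{\pm ax}$. For systems $R,Z$ put
\[
\langle R,Z\rangle=\sum_{a\in\PP}\delta(R_a,Z_a)-2\rk R\rk Z ,
\]
and put $\langle[a],Z\rangle=\rk Z$, also when $Z$ is a delta module. If $Z$ is an irreducible system defined over $\Bbbk'$ and $a\notin\Bbbk'$, then \eqref{delta} and \eqref{m} give
\begin{equation}\label{exp}
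\langle e^{ax},Z\rangle=\rk\hat Z .
\end{equation}

We use two known facts. The first is the theorem of S.~Bloch and H.~Esnault \cite[Theorem 4.3]{BE}: if a holonomic $W$-module and its Laplace transform are both minimal extensions, they have the same index of rigidity. For a system $Z$ this index is $-\langle Z,Z\rangle$. Applied to $R$, $Z$, and $R\oplus Z$, the theorem gives
\begin{equation}\label{BE}
\langle\hat R,\hat Z\rangle=\langle R,Z\rangle
\end{equation}
for irreducible systems $R,Z$ which are not exponentials.

The second is the stationary phase formula \cite{M,S}, in the form used by J.~Dou\c cot \cite[Section 2]{Do}. A \emph{branch} is a pair $(a,q)$ of a point and an exponential factor there, taken up to the choice of the root of $z$. For $q\ne0$ it belongs to $R$ if $q$ occurs in $R_a$. For finite $a$, the branch $(a,0)$ belongs to $R$ if the regular part of $R_a$ has nontrivial monodromy, or if $R=[a]$. The Legendre transformation is a bijection of the set of all branches, given by algebraic formulae over $\mathbb Q$. The stationary phase formula implies that it takes the branches of $R$ not defined over $\Bbbk'$ to branches of $\hat R$. Twists and M\"obius transformations over $\Bbbk$ act on these branches by the obvious bijections.

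\begin{lemma}\label{le:test}
There are systems $R,R'$ of the same rank $\rho\ge1$ such that
\[\langle R,V\rangle\in\{n',m'\},\qquad \langle R,R'\rangle=0,\]
with the following property. For some point $a_0$, the module $R_{a_0}$ has a composition factor $X_0$ such that $\deg(p-q)\ge1/\rk X_0$ for every exponential factor $p$ of $X_0$ and every exponential factor $q$ of $V_{a_0}$ or $R'_{a_0}$.
\end{lemma}

\begin{proof}
Put $R_1=\Theta^{-1}[b]$ and $R_2=\Theta^{-1}e^{bx}$, and define $R_1',R_2'$ in the same way from $b'$. At each intermediate step the object coming from $b$ is not defined over $\Bbbk'$, while those coming from $b'$ and from $V'$ are. The objects coming from $b$ and $b'$ are conjugate over $\Bbbk$. So they have equal ranks, and they are both delta modules, both exponentials, or both neither. Twists and M\"obius transformations preserve the pairing. By \eqref{exp} and \eqref{BE}, so does each Laplace transform that occurs. Hence
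\[\langle R_1,V\rangle=n',\qquad\langle R_2,V\rangle=m',\qquad\langle R_i,R_i'\rangle=0 .\]

The branches $(b,0)$ and $(\infty,bx)$ are not fixed by $\operatorname{Aut}(\C/\Bbbk')$ and lie in different orbits of this group. The bijection induced by $\Theta^{-1}$ commutes with the group, so the same holds for their images, which belong to $R_1$ and $R_2$. All branches $(a,0)$ with $a\in\C\setminus\Bbbk'$ form a single orbit. Therefore some $R_i$ has a branch $(a_0,p)$ with $p\ne0$ which is not defined over $\Bbbk'$. Take $R=R_i$, $R'=R_i'$, and a composition factor $X_0$ with the exponential factor $p$.

The exponents of $p$ are multiples of $1/\rk X_0$. If $a_0$ is not defined over $\Bbbk'$, then $V$ and $R'$ are nonsingular there, so $q=0$. Otherwise $p$ and its conjugates have a coefficient outside $\Bbbk'$, which $q$ cannot cancel.
\end{proof}

\subsection{Proof of the Lower Bound}

It remains to show that $\langle R,V\rangle\ge\mu$. Mark one copy of $X_0$. Put $\eta(X_0)=1/\rk X_0$, and $\eta(X)=0$ for every other composition factor $X$ of the modules $R_a$. If $\rk X>1$, let $\kappa(X)$ be the largest non-integer exponent of $1/z$ in its exponential factors. Give $X$ the weight
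\[
w(X)=\begin{cases}0&\text{if $\rk X=1$ and $X$ is not marked},\\
2&\text{if $\rk X>1$ and $\kappa(X)>2$},\\
1&\text{otherwise}.\end{cases}
\]
Lemma~\ref{le:app} in the Appendix estimates $f(X,Z)=\delta(X,Z)/\rk X$ in terms of $w$ and $\eta$. By Lemma~\ref{le:test} it applies to both $Z=V_a$ and $Z=R'_a$.

Let $a$ run over the singular points of $V$, $R$, and $R'$. At each of them list the composition factors of $R_a$ as $X_{a,1},\dots,X_{a,\rho}$, repeating each as many times as its rank. For $1\le i\le\rho$ put
\[
w_i=\sum_aw(X_{a,i}),\qquad \eta_i=\sum_a\eta(X_{a,i}),\qquad v_i=\sum_af(X_{a,i},V_a)-2n .
\]
Then $\sum\eta_i=1$ and $\langle R,V\rangle\ge\sum v_i$. By Lemma~\ref{le:app}(a),
\[0=\langle R,R'\rangle\ge\rho\sum_i(w_i+\eta_i)-2\rho^2 .\]
Hence $\sum w_i\le2\rho-1$, and some index $i_0$ has $w_{i_0}\le1$.

The definitions \eqref{c}, \eqref{mu} and Lemma~\ref{le:app}(a),(b) give
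\[
v_i\ge\begin{cases}\Sigma-2n&\text{if $w_i=0$},\\ \mu-n+n\eta_i&\text{if $w_i=1$},\\ n\eta_i&\text{if $w_i\ge2$}.\end{cases}
\]
In the first case $\eta_i=0$. Since $V$ is reduced, we get $v_i\ge n\eta_i\ge0$ for all $i$.

If $w_{i_0}=1$, then $\sum v_i\ge\mu-n+n\sum\eta_i=\mu$. If $w_{i_0}=0$ and $w(X_0)=1$, reorder the list at $a_0$ so that $X_0$ stands in the place $i_0$. This returns us to the previous case. Finally, let $w_{i_0}=0$ and $w(X_0)=2$. By Lemma~\ref{le:app}(c), the indices at which $X_0$ stands contribute at least $c^*_{a_0}-c_{a_0}+2n$ in total. Adding $v_{i_0}$, we obtain $\sum v_i\ge\Sigma-c_{a_0}+c^*_{a_0}\ge\mu$.

Thus $\max(n',m')\ge\mu$. Together with Proposition~\ref{pr:lower}, this proves Theorem~\ref{th:class}.\qed

\section{The Painlev\'e Equations and Their Hierarchies}\label{sec:P}

\subsection{From Systems to Fuchs--Garnier Pairs}

Let $K$ be the algebraic closure of the differential field generated over $\C$ by the coefficients of the pair \eqref{pair}. Several times $t$ are allowed. Suppose that the defining equation is irreducible over $K(x)$. As an abstract field $K$ is isomorphic to $\C$, so Theorem~\ref{th:all} applies over $K$. It gives matrices $B_i(t)$ and an equivalence $\Phi=GY$, $Y=H\Phi$, with $G,H$ rational in $x$. The deformation equation becomes $\Phi_t=(G_t+GU)H\Phi$. Thus every irreducible pair has a secondary linearization with $N\le\max(n,m+1)$, which proves the claim announced in \cite{JKT1} for all such pairs.

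Theorem~\ref{th:gen} applies to the general solution of an algebraic pair whose initial data, at fixed $t$, sweep out an open set of systems of one formal type. Indeed, the good systems then include a generic point of the phase space over a countable field of definition, and $N$ is invariant under field isomorphisms.

The transformations leading to the optimal system in Theorem~\ref{th:class} take pairs to pairs. The twists can be built from the singular points, the exponential factors, and the formal exponents, and the exponents do not depend on $t$. For the Laplace transform, $d/dt$ induces a $W$-linear map $M\to V/M$. It vanishes, because $M$ is simple and torsion free over $K[x]$, while $V/M$ is torsion. So $d/dt$ acts on $M$ and on $\hat V$.

\subsection{The Optimal Dimensions}

Let $n=2$. Consider the singular points which cannot be removed by a twist, and put $\kappa_a=\deg(q_1-q_2)\in\frac12\mathbb Z$ at each of them. From \eqref{c},
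\[
(c_a,c_a^*)=\begin{cases}\big(\kappa_a+1,\ \max(\kappa_a-1,0)\big)&\text{if $\kappa_a\in\mathbb Z$},\\
\big(2\kappa_a+2,\ \max(2\kappa_a-2,0)\big)&\text{otherwise}.\end{cases}
\]
The isomonodromy equations have order $2g$, where $g=\sum(\lceil\kappa_a\rceil+1)-3$. We have $\Sigma\ge g+3$ and $\mu\ge g+1$, so the system is reduced as soon as $g\ge1$. Theorem~\ref{th:class} and \eqref{mu} therefore give the optimal dimension for every such pair. The principal cases follow. For the singularities of the Painlev\'e pairs see \cite{JM,PS}.
\[
\begin{array}{l|l|c}
\text{equation}&(\kappa_a)&\mu\\ \hline
P_6&(0,0,0,0)&3\\
P_5&(0,0,1)&2\\
P_4&(0,2)&2\\
P_3\text{ of types }D_6,\ D_7&(1,1),\ (1,\frac12)&2\\
P_3\text{ of type }D_8&(\frac12,\frac12)&3\\
P_2&(3)&2\\
P_1&(\frac52)&3\\ \hline
\text{Garnier system}&g+3\text{ zeros}&g+2\\
\text{its unramified degenerations}&\text{integers, not all zero}&g+1\\
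P_{34}\text{ hierarchy}&(0,g+\frac12)&2g\\
P_1\text{ hierarchy}&(g+\frac32)&2g+1
\end{array}
\]
When $\mu>2$, the value is attained for every irreducible system. In higher rank, consider the Schlesinger system with $s\ge4$ singular points and distinct eigenvalues of each local monodromy. Then $c_a=n-1$ and $c_a^*=0$, so $\mu=(s-1)(n-1)$.

\subsection{The $2\times2$ Pairs for $P_2$--$P_5$}

For these equations the optimal form is elementary. For $P_3$ and $P_5$ it is implicit in Harnad's factorization \cite{H}. We twist the Jimbo--Miwa equation and multiply it on the left by a matrix $D(x)$ such that both $D$ and $DA$ are linear in $x$. Below $u,\tilde u$ are columns, $v,\tilde v,w$ are rows, and $u^\perp=(u_2,-u_1)$. These vectors and the matrices $C,C_1$ are independent of $x$.
\[
\begin{array}{c|l|l}
&\text{twisted matrix }A&\text{rows of }D\\ \hline
P_5&C+uv/x+\tilde u\tilde v/(x-1)&(x-1)u^\perp,\quad x\tilde u^\perp\\
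P_4&\operatorname{diag}(2x,0)+C+uv/x&u^\perp,\quad(0,x)\\
P_3&C+C_1/x+uv/x^2&xu^\perp,\quad u^\perp+xw
\end{array}
\]
For $P_3$, a twist by a power of $x$ makes $u^\perp C_1$ proportional to $v$, and $w$ is chosen so that $u^\perp C_1+(wu)v=0$. For $P_2$ we use the scalar variables $y,z,u,\theta$ of \cite{JM,JKT2}. The function $\Phi=e^{x^3/3+tx/2}Y$ satisfies
\[
\begin{pmatrix}z&ux\\0&u\end{pmatrix}\frac{d\Phi}{dx}=
\begin{pmatrix}z(z+t)-2(yz+\theta)x&-uyz\\-2(zx+yz+\theta)&-uz\end{pmatrix}\Phi .
\]
In each case $\det D\not\equiv0$ for the general solution.

\appendix
\section{A Local Estimate}\label{app}

The following lemma refines the estimates of D.~Arinkin \cite[Section 4.3]{A}, which contain parts (a) and (b) for $\eta=0$.

\begin{lemma}\label{le:app}
Let $X$ be an irreducible formal module of rank $r$ with exponential factors $p_i$. Let $Z$ be a formal module of rank $n$ with exponential factors $q_j$, and let $c,c^*$ be its numbers \eqref{c}. If $X$ is marked, assume that $\deg(p_i-q_j)\ge1/r$ for all $i,j$. Put $f=\delta(X,Z)/r$, $w=w(X)$, and $\eta=\eta(X)$. Then:
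\begin{enumerate}
\item[(a)] $f\ge(w+\eta)n$;
\item[(b)] if $w=1$, then $f\ge c^*+(1+\eta)n$;
\item[(c)] if $w=2$, then $r(f-2n)\ge c^*-c+2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w=0$ there is nothing to prove, and for $w=1$ part (b) implies (a). If $r=1$ and $X$ is marked, then $f=\sum_j(1+\deg(p_1-q_j))$ and all degrees are at least $1$. So $f\ge c^*+2n$.

Let $r>1$. Let $\kappa=\kappa(X)$ have the denominator $e\ge2$, which divides $r$. The terms of $p_i$ of degree greater than $\kappa$ form a polynomial $p$ in $1/z$ independent of $i$. The coefficient of $z^{-\kappa}$ in $p_i$ takes $e$ different nonzero values, each $r/e$ times. Put $\varepsilon_j=1$ if $q_j$ is one of the $p_i$, and $\varepsilon_j=0$ otherwise. Since $\dim\Hom(X,Z)\le\sum\varepsilon_j/r$, we have $f\ge\sum d_j$, where
\[d_j=1+\frac1r\sum_i\deg(p_i-q_j)-\frac{\varepsilon_j}{r^2}.\]

Put $D_j=\deg(q_j-p)$. If $D_j\ne\kappa$, then
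\begin{equation}\label{far}
d_j=1+\max(D_j,\kappa).
\end{equation}
If $D_j=\kappa$, at least $r-r/e$ of the differences $p_i-q_j$ have degree $\kappa$. For unmarked $X$ we use $\varepsilon_j/r^2\le(e-1)/e^2$. For marked $X$ we have $\varepsilon_j=0$, the remaining differences have degree at least $1/r$, and $\eta-1/(er)\le(e-1)/e^2$. In both cases
\begin{equation}\label{near}
d_j-\eta\ge1+\Big(1-\frac1e\Big)\Big(\kappa-\frac1e\Big).
\end{equation}

Suppose that $\kappa<2$. The right side of \eqref{near} is at least $1$, because $\kappa\ge1/e$. It is at least $\kappa$, because $\kappa\le2-1/e\le e-1+1/e$. Together with \eqref{far} and $\eta\le\min(\kappa,1)$, this gives $d_j-\eta\ge\max(D_j,1)$ for all $j$. Summation proves (b).

Suppose that $\kappa>2$. Then $\kappa-1/e\ge2$, so $d_j-\eta\ge2$ for all $j$, which proves (a). Let $n_1$ be the number of $j$ with $D_j\ne\kappa$. For these $j$ we have $d_j>3$, and hence $r(f-2n)\ge2n_1$. Now let $\ell$ attain the minimum $c$. Let $\tilde p$ be its exponential factor, and put $\tilde D_j=\deg(q_j-\tilde p)$. Then
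\[
c^*-c+2n\le\sum_j\max(1-\tilde D_j,0)+\dim\Hom(\ell,Z)\le2\,\#\{j:\tilde D_j<1\}.
\]
If $D_j=\kappa$, then $q_j$ contains a term with the non-integer exponent $\kappa$, so $\tilde D_j>2$. The right side is therefore at most $2n_1$, which proves (c).
\end{proof}

\end{document}
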